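# Integrable boundary conditions of arbitrary order for the discrete Toda chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebraic boundary conditions for the discrete Toda chain that are compatible with its zero curvature representation, with no bound on the number of sites involved. Up to a scaling symmetry, those without local integrals are labelled by a polynomial $D$ and square roots of $D(\pm2)$, and have order $\deg D-1$. All others follow from these by eliminating parameters. As applications we relate the two known discrete Toda chains of type $D_N$, and obtain as finite reductions the $q$-Painlevé equations of types $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ with all their parameters, together with analogues in every even dimension.

## 1. Introduction

One of the integrable discretizations of the Toda lattice $q_{n,xx}=e^{q_{n+1}-q_n}-e^{q_n-q_{n-1}}$ is the chain of Suris [1]. For $u_{m,n}=e^{q_{m,n}}$ it reads

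$$u_{m+1,n}u_{m-1,n}=u_{m,n}^2\,\frac{1+u_{m,n+1}/u_{m,n}}{1+u_{m,n}/u_{m,n-1}}.\tag{1}$$

It is equivalent to the zero curvature equation $L_{m+1,n}A_{m,n}=A_{m,n+1}L_{m,n}$, where

$$L_{m,n}=\begin{pmatrix}\lambda+u/v&u\\ \lambda/v&0\end{pmatrix},\qquad A_{m,n}=\begin{pmatrix}\lambda&u\\ \lambda f&-1\end{pmatrix},\tag{2}$$

and $u=u_{m,n}$, $v=u_{m-1,n}$, $f=1/u_{m,n-1}$. We restrict the chain to $n\ge1$ by a boundary condition

$$1/u_{m,0}=F(m,u_{m,1},u_{m-1,1},\dots,u_{m,M},u_{m-1,M}).\tag{3}$$

The least possible $M$ is its *order*. We allow $F$ to be algebraic in the dynamical variables and to depend on $m\in\mathbb Z$ arbitrarily, and we assume that the evolution is reversible.

To fix the branches of $F$, we identify a boundary condition with its *general solution*. This is a solution $u_{m,n}$ in an algebraically closed field $K\supset\mathbb C$ such that, for each $m$, the elements $u_{m,n},u_{m-1,n}$ ($n\ge1$) form a transcendence basis of $K$. Let $K_{m,n}\subset K$ be the algebraic closure of $\mathbb C(u_{m,j},u_{m-1,j}:1\le j<n)$. A *local integral* is an element that lies in $K_{m,k}$ for some fixed $k$ and all $m$.

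**Definition** (after [3, 4]). *The condition (3) is compatible with the zero curvature equation if there are a fractional linear involution $\tilde\lambda=h(\lambda)$, an integer $k$ and nonzero matrices $H_m$ with entries in $K_{m,k}(\lambda)$ such that*

$$H_{m+1}(\lambda)A_{m,1}(\lambda)=A_{m,1}(\tilde\lambda)H_m(\lambda).\tag{4}$$

*The identity map $h$ is allowed, but then $H_m$ must not be scalar.*

Reflection matrices such as $H$ go back to Sklyanin [2]. Conditions of order at most one for (1) appear in [1, 3]. Kazakova [4] studied (4) for matrices depending on $u_{m,1},u_{m-1,1}$ only, and found conditions of order at most two. On one site these gave the symmetric equations $dP_{III}$, $dP_V$, $dP_{VI}$ with Lax pairs. She also found a discrete $D_N$ chain and left open its relation to that of [1].

In continuous time, Adler and Habibullin [5] constructed boundary conditions for the Toda lattice by Bäcklund transformations and conjectured that their construction is exhaustive. For the relativistic lattice, reflection matrices depending on one site [6, 7] and four-parameter boundary terms [8] are known. We know of no treatment of (4) for arbitrary $k$.

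In Section 2 we construct compatible conditions of every order (Proposition 1) and prove that they account for all solutions of (4) (Proposition 2). Already in orders one and two the result is larger than the list in [4]. Proposition 3 answers the question on the $D_N$ chains. Section 3 treats the reductions of Painlevé type.

## 2. Boundary conditions compatible with the zero curvature equation

Put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $B_{m,1}=(-\lambda)^{m+1}H_mJ^{-1}$. Since $A^TJA=-\lambda(1+uf)J$, equation (4) is the case $n=1$ of the first of the relations

$$B_{m+1,n}=\frac{A_{m,n}(\tilde\lambda)B_{m,n}A_{m,n}^T(\lambda)}{1+uf},\qquad B_{m,n+1}=\frac vu\,L_{m,n}(\tilde\lambda)B_{m,n}L_{m,n}^T(\lambda).\tag{5}$$

The second relation, Sklyanin's dressing, defines $B_{m,n}$ for all $n$. By the zero curvature equation, the first holds for all $n$ if it holds for one.

The *scaling* $u_{m,n}\to\mu^mu_{m,n}$ preserves (1). Together with $\lambda\to\mu\lambda$ it sends $L_{m,n}$ to $\mu C_mL_{m,n}C_m^{-1}$ and $A_{m,n}$ to $\mu C_{m+1}A_{m,n}C_m^{-1}$, where $C_m=\operatorname{diag}(1,\mu^{1-m})$. It therefore turns the involution $1/\lambda$ into $\mu^2/\lambda$.

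Take $\tilde\lambda=1/\lambda$, and write $\bar b(\lambda)=b(1/\lambda)$, $z=\lambda+1/\lambda$, $s=\lambda-1/\lambda$. A *form* is a Laurent polynomial matrix with $\bar B^T=-B$. Every form can be written as

$$B=\begin{pmatrix}sa&b\\-\bar b&sc\end{pmatrix},\qquad b=\lambda g-e,\qquad D:=\det B=(z^2-4)ac+e^2+g^2-zeg,\tag{6}$$

with polynomials $a,c,e,g$ in $z$. We write $B=(a,c,e,g)$ and call $B$ *primitive* if these four polynomials have no common root. Multiplying out (5) gives the time step and the space step:

$$B^+=(a-uw,\ c+fw,\ g+zw,\ e+2w),\qquad w=\frac{fa-uc-e}{1+uf},\tag{7}$$

$$B'=\Big(\big(z+\tfrac uv+\tfrac vu\big)a+uvc+ve+ug,\ \ \frac a{uv},\ \ g+\big(\tfrac zu+\tfrac2v\big)a,\ \ e+\big(\tfrac zv+\tfrac2u\big)a\Big).\tag{8}$$

Both steps are invertible and linear over polynomials in $z$, so they preserve primitivity. We call $\pi=(D,\epsilon_+,\epsilon_-)$, where $\epsilon_\pm=b(\pm1)$, the *data* of $B$. They satisfy $\epsilon_\pm^2=D(\pm2)$. Both steps replace $\pi$ by $\pi^*=(D,-\epsilon_+,\epsilon_-)$.

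Let $X_d$ be the set of forms with $a$ monic of degree $d$ and $c,e,g$ of degree at most $d$. Then $b$ contains only the powers $\lambda^{-d},\dots,\lambda^{d+1}$, and $\deg D\le2d+2$. A subscript on $a,c,e,g,D$ denotes the coefficient of that power of $z$, and we put $\alpha=c_d=D_{2d+2}$. If

$$f=\alpha u+e_d,\tag{9}$$

then $\deg w<d$, so $B^+\in X_d$ and $g_d^+=e_d$. We denote the resulting rational map of $X_d$ by $\Phi_u$.

Let $E\supset\mathbb C$ be an algebraically closed field. Fix data $\pi$ over $E$ with $\deg D\le 2d+2$. Let $Z_d(\pi)$ be the set of $B\in X_d$ with these data for which $(z^2-4)a$ has simple roots and $a,e,g$ have no common root. It is open among the forms in $X_d$ with data $\pi$. On it we use Sklyanin's separated variables (see [9] for the case of reflection algebras).

**Lemma 1.** *(a) $Z_d(\pi)$ is irreducible of dimension $2d$. Local coordinates on it are $\lambda_i$ and $\beta_i=b(\lambda_i)\neq0$, where $z_i=\lambda_i+1/\lambda_i$ are the roots of $a$.*

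*(b) Let $B\in X_d$ be primitive over $E$ with data $\pi$, and let $u,v$ be algebraically independent over $E$. Then $B'\in Z_{d+1}(\pi^*)$, and*
$$c'_{d+1}=0,\qquad e'_{d+1}=1/u,\qquad g'_{d+1}=1/v.$$
*The map $(B,u,v)\mapsto B'$ is birational from $Z_d(\pi)\times E^2$ to $Z_{d+1}(\pi^*)$.*

**Proof.** (a) At each root of $a$ one of $b(\lambda_i^{\pm1})$ is nonzero, which allows the stated choice of $\lambda_i$. Conversely, given $\lambda_i,\beta_i$, the $2d+2$ values
$$b(\lambda_i)=\beta_i,\qquad b(1/\lambda_i)=D(z_i)/\beta_i,\qquad b(\pm1)=\epsilon_\pm$$
determine $b$ by interpolation. Then $c=(D-b\bar b)/(s^2a)$ is a polynomial of degree at most $d$.

(b) The leading coefficients are read from (8). With $p=u/v$ we have
$$p\,a'=(p^2+zp+1)a+u(pg+e)+u^2c.$$
By primitivity, $a'$ has no root in $E$. A multiple root would give this polynomial a repeated irreducible factor $R\in E[z,u,p]$ outside $E[z]$. The total degree in $u,p$ is two, so $pa'$ would be $R^2$ times a polynomial in $z$. This is false at $u=0$.

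A common root of $a',e',g'$ would be a root of $D$ outside $E$, forcing $D=0$. By (6) it would then be a double root of $(z^2-4)a'c'$, which is impossible since $c'=a/(uv)$. Finally, $B'$ determines $u,v$ and hence $B$, and the dimensions agree. ∎

The next lemma is proved by the rank test of control theory.

**Lemma 2.** *(a) For generic $u$, the map $\Phi_u:Z_d(\pi)\to Z_d(\pi^*)$ is birational.*

*(b) Let $B\in Z_d(\pi)$ be defined over $E$, and let $u_0,u_1,\dots$ be algebraically independent over $E$. For large $T$, the form $\Phi_{u_{T-1}}\cdots\Phi_{u_0}(B)$ is a generic point over $E$ of $Z_d(\pi)$ or $Z_d(\pi^*)$.*

**Proof.** For $u=0$, formula (7) gives $a^+=a$ and $b^+\equiv-b/\lambda \pmod a$. So
$$\Phi_0:\ (\lambda_i,\beta_i)\mapsto(\lambda_i,-\beta_i/\lambda_i).\tag{10}$$
Hence the image of $\Phi_u$ meets $Z_d(\pi^*)$ for generic $u$. The map $\Phi_u$ is injective because $f=\alpha u+g_d^+$. This proves (a).

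For (b) we show that the differential with respect to $u_0,\dots,u_{T-1}$ is surjective at the origin. We have $\partial_ua^+|_{u=0}=e-fa$ and
$$e(z_i)=\frac{\beta_i/\lambda_i-\lambda_iD(z_i)/\beta_i}{\lambda_i-1/\lambda_i}.$$
By (10), the derivative of $\log\lambda_i$ with respect to $u_j$ is therefore
$$\xi_i(j)=\Gamma_i(-\lambda_i)^{-j}+\Gamma_i'(-\lambda_i)^j,\qquad\Gamma_i\ne0.$$
The derivative $\eta_i(j)$ of $\log\beta_i$ at the same step is a Laurent polynomial in the current values of $\beta_1,\dots,\beta_d$, with coefficients of period two in $j$. So it is a finite sum of geometric progressions in $j$. The remaining steps add $-(T-1-j)\xi_i(j)$ to it.

In the coordinates $\log\lambda_i$, $\log\beta_i+T\log\lambda_i$, the $j$-th column of the differential is thus $\big(\xi_i(j),\ \eta_i(j)+(j+1)\xi_i(j)\big)_{i=1}^d$, independently of $T$. Suppose that a covector $(P_i,Q_i)$ annihilates all these columns. The terms linear in $j$ give $\sum Q_i\xi_i(j)=0$ for all $j$. The $2d$ numbers $(-\lambda_i)^{\pm1}$ are distinct, so $Q=0$, and then $P=0$ for the same reason. ∎

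The *standard system of level $d$* with data $\pi$ consists of the chain (1) for $n>d$ and the equations

$$1/u_{m,d}=\alpha u_{m,d+1}+e_d(B_m),\qquad B_{m+1}=\Phi_{u_{m,d+1}}(B_m),\tag{11}$$

where $B_m\in Z_d(D,(-1)^{m+d}\epsilon_+,\epsilon_-)$. Its time step is birational by Lemma 2(a) and the identity $1/u_{m-1,d}=\alpha u_{m-1,d+1}+g_d(B_m)$. We take the solution with generic initial values and define $u_{m,d-1},\dots,u_{m,1}$ and $F=1/u_{m,0}$ by solving (1) towards the left:

$$\frac1{u_{m,j-1}}=\frac{u_{m,j}+u_{m,j+1}}{u_{m+1,j}u_{m-1,j}}-\frac1{u_{m,j}}.\tag{12}$$

In terms of the values at time $m$, the element $u_{m+j,d+1}$ depends on $u_{m,d+1+j}$ and on no later site. Hence $u_{m,d+1},u_{m+1,d+1},\dots$ are independent over the field of $B_m$, and Lemma 2(b) applies to them.

**Proposition 1.** *For every polynomial $D$ and all $\epsilon_\pm$ with $\epsilon_\pm^2=D(\pm2)$, equations (11), (12) define a boundary condition compatible with the zero curvature equation, with $\tilde\lambda=1/\lambda$. It does not depend on the choice of $d$ with $2d+2\ge\deg D$, and its only local integrals are constants. Its order is $\deg D-1$ if $\deg D\ge1$, and zero otherwise.*

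We call these boundary conditions *standard*.

**Remark.** Let $\rho_m$ be a sequence of period two. At level $0$ we have $B_m=(1,\alpha,\rho_m,\rho_{m-1})$ and
$$F=\alpha u_{m,1}+\rho_m.\tag{13}$$
In particular, $D=0$ gives the free end $F=0$.

At level $1$, write
$$B_m=(z-\zeta,\ \alpha z+c_0,\ Uz+2V+\rho_{m-1},\ Vz+2U+\rho_m),$$
$$D=(z^2-4)(\alpha z^2+\gamma z+\kappa)+\rho_0^2+\rho_1^2-\rho_0\rho_1z.$$
Then (6) is equivalent to
$$c_0=\gamma+UV+\alpha\zeta,\qquad \zeta c_0+U^2+V^2+\rho_mU+\rho_{m-1}V+\kappa=0.\tag{14}$$
With $u=u_{m,2}$ and $f=1/u_{m,1}=\alpha u+U$, the time step is
$$V^+=U,\quad U^+=V+w,\quad\zeta^+=\zeta+uw,\qquad w=-\frac{f\zeta+uc_0+2V+\rho_{m-1}}{1+uf}.\tag{15}$$
For $\alpha\neq0$ this is the general standard condition of order three.

For $\alpha=0$ we have $U=1/u_{m,1}$ and $V=1/u_{m-1,1}$. Eliminating $\zeta$ gives $(1+uU)(\gamma+UU^+)(\gamma+UV)=U^4Q_m(1/U)$, where
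$$Q_m(x)=1+\rho_mx+\kappa x^2-\gamma\rho_{m-1}x^3+\gamma^2x^4.$$
By (1) at $n=1$ this is equivalent to
$$1+u_{m,1}F=\frac{Q_m(u_{m,1})}{(1+\gamma u_{m+1,1}u_{m,1})(1+\gamma u_{m,1}u_{m-1,1})}.\tag{16}$$
Solving for $F$, with $x=u_{m,1}$ and $y=u_{m-1,1}$, we get
$$F=-\gamma\,\frac{x(x+u_{m,2})}{y}+\frac{\rho_m+\kappa x-\gamma\rho_{m-1}x^2+\gamma^2x^3-\gamma y}{1+\gamma xy}.\tag{17}$$
Up to scaling, the two main families of [4] are (13) and (17) with $\gamma=-1$, both restricted to $\rho_0=\rho_1$.

**Proof of Prop. 1.** *Change of level.* By Lemma 1(b) and (5), the step (8) at the site $d+1$ takes the generic solution of level $d$ to the generic solution of level $d+1$. It does not change the $u_{m,n}$.

*Independence of the variables.* Consider the $2d$ quantities $u_{m,j},u_{m-1,j}$, $1\le j\le d$. They are computed by finitely many rational operations from $\lambda_i,\beta_i$, the data $\pi$ and the variables at the sites $n>d$.

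For $\pi=0$, the change of level identifies the system with the chain with a free end. The quantities are then its independent dynamical variables. So at $\pi=0$ all denominators in the computation are nonzero, and so is the Jacobian with respect to $\lambda_i,\beta_i$. For any $\pi$, the same then holds for the data $(\sigma^2D,\sigma\epsilon_+,\sigma\epsilon_-)$ and all but finitely many $\sigma$. The substitution
$$(a,c,e,g)\to(a,\sigma^2c,\sigma e,\sigma g),\qquad u_{m,n}\to u_{m,n}/\sigma$$
identifies the system with these data and the system with data $\pi$. So the conclusion holds for $\pi$.

Thus the $u_{m,n},u_{m-1,n}$, $n\geq 1$, are independent, and $B_m$ and $F$ are algebraic over finitely many of them. This number is bounded in $m$, because the system has period two. Putting $B_{m,d+1}=B_m$ and running (5) back to $n=1$ gives $H_m$.

*Order.* For $\deg D\le2$ see (13). Let $\ell=\deg D\ge3$ and take the least $d$, so that $\ell$ is $2d+1$ or $2d+2$. We claim that for $0\le j\le d$ the element $u_{m,j}$ is a function of $B_m$ and of the variables at the sites $d<i\le\ell-1-j$, and that it does depend on $u_{m,\ell-1-j}$ if $\ell-1-j>d$.

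For $j=d$ this is (11). If $\ell=2d+1$, then $\alpha=0$ and $D_{2d+1}=c_{d-1}-e_dg_d$. So (7) and (12) give
$$1+\frac{u_{m,d}}{u_{m,d-1}}=\frac{g_d}{e_d^2}\big(g_d+e_da_{d-1}-e_{d-1}-D_{2d+1}u_{m,d+1}\big),$$
which is the claim for $j=d-1$. In each further use of (12), $u_{m+1,j}$ depends on $u_{m+1,\ell-1-j}$ and hence on $u_{m,\ell-j}$. The other arguments do not involve this variable, and no later site enters. The claim follows by induction.

Thus $F$ depends on $u_{m,\ell-1}$ and on no later site. The elements $u_{m,j},u_{m-1,j}$, $1\le j\le d$, involve neither this variable nor later sites. Eliminating $B_m$ by means of them shows that the order is $\ell-1$.

*Integrals.* For large $n$, the coefficients of $B_{m,n}$ lie in $K_{m,n}$ and have transcendence degree $2(n-1)$. So $K_{m,n}$ is algebraic over them. By Lemma 2(b), $K_{0,n}$ and $K_{T,n}$ are algebraically independent for large $T$, and their intersection is $\mathbb C$. ∎

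**Proposition 2.** *Let (3) be compatible with the zero curvature equation. Then either $F=0$, or $\tilde\lambda=\mu^2/\lambda$ for a constant $\mu\neq0$. After the scaling that makes $\mu=1$, the following hold.*

1. *If the only local integrals are constants, the boundary condition is standard, and its data $\pi$ are unique.*
2. *In general there are data $\pi$ whose coefficients are local integrals, generating a field of even transcendence degree $2r$. Over the algebraic closure of this field, $u_{m,n+r}$, $n\ge1$, is the general solution of the standard condition with data $\pi$.*

**Remark.** Propositions 1 and 2 describe the compatible conditions without local integrals completely. Those of order $M\ge1$ depend on $\mu$, on the $M+2$ coefficients of $D$ and on a choice of square roots.

Every other compatible condition arises from a standard one by eliminating $2r$ parameters. For example, the remaining condition of [4] amounts, for $\mu=1$, to $u_{m+1,1}=u_{m-1,1}$. It is (13) with $\alpha=0$, shifted by one site, with $\rho_0,\rho_1$ eliminated. We do not determine which families of parameters can be eliminated in this way.

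**Proof of Prop. 2.** For $n\ge k$ the entries of $B_{m,n}$ lie in $K_{m,n}(\lambda)$, and $u$ and $p=u/v$ are independent over $K_{m,n}$. If $h$ is the identity, we replace $H_m$ by its traceless part, so that $B_{m,n}$ is symmetric.

*Step 1: if $\det H_m\ne0$, then $h(\infty)=0$.* In this step $\deg$ denotes the order of the pole at $\lambda=\infty$, and $\|B\|$ is the largest degree of an entry of $B$. The degree of a polynomial in $u,p$ over $K_{m,n}(\lambda)$ is the largest degree of its coefficients.

Suppose that $h(\infty)\ne0$, and put $\theta=\deg\tilde\lambda\in\{0,1\}$. We show that for $n\ge k+2$ and all $m$,
$$\|B_{m+1,n}\|\ge\|B_{m,n}\|+1+\theta.\tag{18}$$

Let $\theta=0$. Then $L(\tilde\lambda)$ and $A(\tilde\lambda)$ are regular and invertible at infinity, so multiplying by them on the left does not change the degrees of columns. If $B$ has columns $B_1,B_2$, then $BL^T$ has columns $(\lambda+p)B_1+uB_2$ and $\lambda B_1/v$. So after one space step the first column has the largest degree. The first column of $BA^T$ is $\lambda B_1+uB_2$, and (18) follows.

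Let $\theta=1$, so that $\tilde\lambda=\lambda$ or $\tilde\lambda=\text{const}-\lambda$. We have
$$pB'_{11}=(\tilde\lambda+p)(\lambda+p)B_{11}+u(\tilde\lambda B_{12}+\lambda B_{21})+up(B_{12}+B_{21})+u^2B_{22}.$$
Put $\nu=\deg B'_{11}$. Then $\deg B_{11}\le\nu-2$, and the coefficients of $u$, $up$, $u^2$ have degree at most $\nu$. It follows that $\deg B_{12},\deg B_{21}\le\nu$, either by symmetry or because $\deg(\tilde\lambda-\lambda)=1$. So $B'_{12},B'_{21}$ have degree at most $\nu+1$, and $B'_{22}$ at most $\nu$.

After a second space step the $(1,1)$ entry has degree at least $\nu+2$, and the others at most $\nu+2$. For a matrix whose $(1,1)$ entry has the largest degree, the term $\tilde\lambda\lambda B_{11}$ in the time step gives (18).

By (18), $\|B_{m,n}\|\le(1+\theta)m+\text{const}$ for $m\le0$. But $\det B_{m+1,n}=\lambda\tilde\lambda\det B_{m,n}$, so $2\|B_{m,n}\|\ge(1+\theta)m+\text{const}$. These bounds contradict each other as $m\to-\infty$. Hence $h(\infty)=0$, and since $h$ is an involution, $h(\lambda)=\mu^2/\lambda$.

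*Step 2: reduction to forms.* If $\det H_m\ne0$, scale so that $\mu=1$. Then $\bar B^T$ solves (5) together with $B$. Replace $B$ by $B-\bar B^T$, or by $sB$ if this difference vanishes.

If $\det H_m=0$, choose a vector $x_m$ over $K_{m,k}(\lambda)$ spanning $\ker H_m$. By (4), $A_{m,1}x_m$ is proportional to $x_{m+1}$. Take $B_{m,1}=s\bar x_mx_m^T$, and use $\tilde\lambda=1/\lambda$ in (5).

In both cases $\bar B^T=-B\neq0$. Multiply each $B_{m,n}$ by a rational function of $z$ to make it a primitive form. The relations (5) then hold up to factors in $K^*$, and for $n\ge k$ the coefficients still lie in $K_{m,n}$.

*Step 3: reduction to the standard system.* Apply (8) at the site $k$. Since $u,v$ are independent over the coefficients,
$$\deg a'=\max(\deg a+1,\deg c,\deg e,\deg g).$$
So $B_{m,k+1}$ is proportional to an element of some $X_{d}$. Fix $n\ge k+2$. By Lemma 1(b), we can normalize $B_{m,n}$ to lie in some $Z_d$, with $\alpha=0$ and $e_d=1/u_{m,n-1}$.

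This is (9), so the time step is $\Phi_{u_{m,n}}$. Its result lies in $X_d$ and is proportional to $B_{m+1,n}$, hence equal to it. Therefore $d$ does not depend on $m$, and we have a solution of the standard system of level $d$, with sites shifted by $r=n-1-d$. Its data $\pi$ lie in $K_{m,n}$ for all $m$, so they are local integrals. Let $\mathcal P$ be the algebraic closure of $\mathbb C(\pi)$.

*Step 4: this solution is the general one.* By Lemma 2(b) with $E=K_{0,n}$, the form $B_{T,n}$ is a generic point of $Z_d$ over $\mathcal P$ for large $T$. The variables at the sites $j\ge n$ at time $T$ are independent over $K_{T,n}$, which contains $\mathcal P$ and the coefficients of $B_{T,n}$. So the solution is generic over $\mathcal P$.

It remains to find $r$. The field generated by $B_{T,n}$ and these variables contains every $u_{m,j}$, by the evolution and by (12). Hence the coefficients of $B_{T,n}$ have transcendence degree at least $2(n-1)$. They lie in $K_{T,n}$, so equality holds:
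$$2(n-1)=2d+\operatorname{trdeg}\mathcal P,\qquad\text{that is,}\qquad \operatorname{trdeg}\mathcal P=2r.$$
This proves assertion 2. If all local integrals are constant, then $r=0$ and the condition is standard. If $\det H_m=0$, then $\pi=0$, so $r=0$ and $F=0$.

*Step 5: uniqueness.* Suppose that two different sets of data give the same condition. The difference of the corresponding forms is a nonzero solution of (5), and its component $a$ has degree less than $n-1$ for large $n$. Steps 2–4 applied to it give $r>0$. This contradicts the absence of nonconstant local integrals. ∎

We now turn to the two $D_N$ chains, $N\ge2$. We write them with the free end on the right; the variables of [4] are $e^{q_{m,n}}=1/u_{m,N+1-n}$.

Kazakova's chain is (1) for $1\le n\le N$ with $u_{m,N+1}=0$ and the condition (17) with $\gamma=-1$, $\kappa=-2$, $\rho_m=0$. Suris's chain is (1) for $\hat u_{m,n}$, $2\le n\le N$, with $\hat u_{m,N+1}=0$ and

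$$\frac1{\hat u_{m,1}}=t_m+\frac1{t_m}+\hat u_{m,2},\qquad t_{m+1}t_{m-1}=t_m\,\frac{t_m+\hat u_{m,2}}{1+t_m\hat u_{m,2}}.\tag{19}$$

It has the symmetry $t_m\to1/t_m$, which is the automorphism of the Dynkin diagram.

**Proposition 3.** *Kazakova's chain is birationally conjugate to the quotient of Suris's chain by this symmetry. The conjugation satisfies*
$$\frac1{\hat u_{m,N}}=\frac1{u_{m,N}}+\frac1{u_{m-1,N}},\tag{20}$$
*and the remaining $\hat u_{m,n}$ are found from (12).*

**Remark.** The two chains have different polynomials, $D=-(z-2)(z+2)^2$ and $\hat D=(z^2-4)^2$. So their boundary conditions have different orders, two and three. The map below is a Darboux transformation at $\lambda=1$. In continuous time the corresponding chains are related by a point transformation [5].

**Proof.** Kazakova's chain has data $(D,0,0)$ by the remark after Proposition 1. For Suris's chain put
$$U=t_m+\frac1{t_m},\qquad V=t_{m-1}+\frac1{t_{m-1}},\qquad\zeta=-\frac{t_m}{t_{m-1}}-\frac{t_{m-1}}{t_m}.$$
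These generate the invariants of the symmetry, and they satisfy (14) with $\alpha=1$, $\gamma=\rho_m=0$, $\kappa=-4$. With $u=\hat u_{m,2}$ and $f=u+U$ we have $1+uf=(t_m+u)(1+t_mu)/t_m$. Then (19) gives
$$(1+uf)U^+=-(U+2u)\zeta+(u^2-1)V,\qquad(1+uf)\zeta^+=\zeta-2uV-u^2(UV+\zeta).$$
This is (15). So the quotient has data $(\hat D,0,0)$.

Applying Lemma 1(b) at the sites $2,\dots,N$ identifies both systems birationally with $\Phi_0$, acting on $Z_N(D,0,0)$ and on $Z_N(\hat D,0,0)$. Since $\hat D=(1-\lambda)(1-1/\lambda)D$, the formula
$$(\lambda_i,\beta_i)\mapsto(\lambda_i,(1-\lambda_i)\beta_i)$$
defines an isomorphism of these varieties. By (10) it commutes with $\Phi_0$.

Explicitly, $\hat a=a$ and $\hat b=(1-\lambda)b+g_N\lambda sa$, because this expression has the required powers of $\lambda$ and the required values at the $2N+2$ nodes. Its coefficient of $\lambda^{-N}$ gives $\hat e_N=e_N+g_N$, which is (20). ∎

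## 3. Discrete Painlevé equations

The reflected variables $\hat u_{m,n}=\mu^m/u_{m,N+1-n}$ also satisfy (1). We close the chain by a standard condition with data $\pi$ for $u$ and one with data $\hat\pi$ for $\hat u$. The two involutions are then $1/\lambda$ and $\mu^2/\lambda$.

Let $N=d+\hat d$ with $d,\hat d\ge1$, and impose the conditions in the form (11), at levels $d$ and $\hat d$. With $u=u_{m,d+1}$ and $f=1/u_{m,d}$ the system is

$$f=\alpha u+e_d,\quad \mu^{-m}u=\hat\alpha\mu^mf+\hat e_{\hat d},\qquad B_{m+1}=\Phi_u(B_m),\quad\hat B_{m+1}=\Phi_{\mu^mf}(\hat B_m).\tag{21}$$

We assume $\alpha\hat\alpha\mu^{2m}\ne1$ for all $m$, so that the first two equations determine $u$ and $f$. As in [4], we obtain the Lax matrix by composing the two reflections:

$$M_m(\lambda)=\mu^mP_m^{-1}\hat B_m(\mu\lambda)JP_mB_m(\lambda)J,\qquad P_m=\begin{pmatrix}0&\mu^{m-1}\\-1&0\end{pmatrix}.\tag{22}$$

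**Proposition 4.** *System (21) is a sequence of birational maps between varieties of dimension $2N$. With $A_m=A_{m,d+1}$ it implies*
$$M_{m+1}(\lambda)A_m(\lambda)=A_m(\mu^2\lambda)M_m(\lambda),\tag{23}$$
*the compatibility condition of $Y_m(\mu^2\lambda)=M_m(\lambda)Y_m(\lambda)$ and $Y_{m+1}=A_mY_m$. Suppose that $\alpha\ne0$ and that the zeros in $\mathbb C^*$ of*
$$\det M_m=\mu^{2m}D(\lambda+1/\lambda)\,\hat D(\mu\lambda+1/(\mu\lambda))$$
*are simple. Then $M_m$ determines $B_m$ and $\hat B_m$, and (23) is equivalent to the last two equations of (21).*

**Remark.** The linear problem has up to $2N+4$ pairs of singular points, in arbitrary position. It is a $q$-difference system with dihedral symmetry, of the kind studied by Ormerod and Rains [10]. What is new here is that the discrete Toda chain produces deformations of such systems for every $N$.

**Proof.** By the interpolation in Lemma 1(a), $e_d$ and $\hat e_{\hat d}$ are nonconstant. So at a generic point $u$ is transcendental over the field of $B_m$, and $f$ over the field of $\hat B_m$. By Lemma 2(a) the image lies in the product of the corresponding varieties $Z_d$, $Z_{\hat d}$. The image determines $e_d=g_d^+$ and $\hat e_{\hat d}=\hat g_{\hat d}^+$, hence $u$ and $f$, hence $B_m$ and $\hat B_m$. So the map is birational.

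Let $\hat A_m$ be the matrix $A$ in (2) with $u,f$ replaced by $\mu^mf,\mu^{-m}u$. Direct multiplication gives
$$P_{m+1}A_m(\lambda)=-\lambda\hat A_m(\mu/\lambda)P_m.$$
By (5),
$$B_{m+1}(\lambda)JA_m(\lambda)=-\lambda A_m(1/\lambda)B_m(\lambda)J,$$
and the same holds with hats. Moving $A_m$ to the left through $M_{m+1}$ with these identities gives (23).

For the last assertion, let two pairs with the same data give the same $M_m$, and let $B,\check B$ be their first members. At each zero of $D$ the forms $B$ and $\check B$ have the same kernel. Since these zeros are simple, $G=\check BB^{-1}$ is a Laurent polynomial matrix. At $\lambda=\infty$ and $\lambda=0$ respectively,
$$B\sim\lambda^{d+1}\begin{pmatrix}1&g_d\\0&\alpha\end{pmatrix},\qquad B\sim-\lambda^{-d-1}\begin{pmatrix}1&0\\g_d&\alpha\end{pmatrix},$$
and likewise for $\check B$. So $G$ is constant, and is both upper and lower unitriangular. Thus $\check B=B$, and (22) then determines $\hat B_m$. Since (23) determines $M_{m+1}$, it determines $B_{m+1}$ and $\hat B_{m+1}$. ∎

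For $N=1$ we impose (16) at both ends and write $u_m=u_{m,1}$. Substituting both conditions into (1) gives

$$\frac{(u_{m+1}u_m+\hat\gamma\mu^{2m+1})(u_mu_{m-1}+\hat\gamma\mu^{2m-1})}{(1+\gamma u_{m+1}u_m)(1+\gamma u_mu_{m-1})}=\frac{u_m^4\,\hat Q_m(\mu^m/u_m)}{Q_m(u_m)}.\tag{24}$$

The derivation of (23) applies here with $A_m=A_{m,1}$. In (22) one takes for $\hat B_m$ the level one form given by (14), and for $B_m$ the level one form moved from $n=2$ to $n=1$ by (5).

In the examples, the equations for even and odd $m$ are the two halves of the standard $q$-Painlevé systems [11, 12], up to rescaling $u_{2j}$ and $u_{2j+1}$.

**Example 1.** For $\gamma=\hat\gamma=0$ we get
$$u_{m+1}u_{m-1}=\frac{u_m^2+\hat\rho_m\mu^mu_m+\hat\kappa\mu^{2m}}{\kappa u_m^2+\rho_mu_m+1}.$$
Since $\rho_m$ and $\hat\rho_m$ are arbitrary sequences of period two, this is the $q$-$P_{VI}$ equation of Jimbo and Sakai, of type $D_5^{(1)}$, with all its parameters.

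**Example 2.** Let $\gamma=-1$ and $\hat\gamma=0$. Then $Q_{m+1}(x)=x^4Q_m(1/x)$, so the roots of $Q_m$ are $x_i^{(-1)^m}$, where the only constraint is $x_1x_2x_3x_4=1$. We obtain the general equation of type $E_6^{(1)}$:
$$\frac{(u_{m+1}u_m-1)(u_mu_{m-1}-1)}{u_{m+1}u_{m-1}}=\frac{\prod_{i=1}^4\big(u_m-x_i^{(-1)^m}\big)}{u_m^2+\hat\rho_m\mu^mu_m+\hat\kappa\mu^{2m}}.$$

**Example 3.** Let $\gamma=-1$, $\hat\gamma=-\tau^2$ and $\tau_m=\tau\mu^m$. We obtain the general equation of type $E_7^{(1)}$:
$$\frac{(u_{m+1}u_m-\tau_{m+1}\tau_m)(u_mu_{m-1}-\tau_m\tau_{m-1})}{(u_{m+1}u_m-1)(u_mu_{m-1}-1)}=\prod_{i=1}^4\frac{u_m-\tau_my_i^{(-1)^m}}{u_m-x_i^{(-1)^m}},\qquad\prod x_i=\prod y_i=1.$$

The equations $dP_{III}$, $dP_V$, $dP_{VI}$ of [4] are the cases $\rho_0=\rho_1$, $\hat\rho_0=\hat\rho_1$ of these examples, with $u_m\to1/u_m$ in the second.
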